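\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\title[Index growth and blowup behavior]{\bf Index Growth and Blowup Behavior\\ of $\alpha$-Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\alpha$-harmonic maps of bounded $\alpha$-energy from a closed surface into a closed manifold $N$, as $\alpha\searrow1$. If $N$ has positive Ricci curvature, or more generally if every complete geodesic of $N$ has conjugate points, we show that the Morse index is comparable to the total length of the necks, and that the energy identity holds if and only if the index is $o((\alpha-1)^{-1/2})$. For an arbitrary target we prove an index formula when the necks have finite length, and a Weyl law when they do not. Examples show that all the admissible growth rates of the index occur, and that the hypothesis on $N$ cannot be replaced by simple connectivity. We also treat harmonic maps from degenerating surfaces.
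\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected oriented surface, and let $(N,h)$ be a closed $n$-dimensional Riemannian manifold, isometrically embedded in $\R^K$. The energy of a map $u:\Sigma\to N$ and the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU} are
$$E(u)=\frac12\int_\Sigma|\nabla u|^2dV_g,\qquad E_\alpha(u)=\frac12\int_\Sigma\{(1+|\nabla u|^2)^\alpha-1\}dV_g,$$
where $\alpha>1$. Their critical points are the harmonic and the $\alpha$-harmonic maps. We write $\Ind$ for the Morse index of a critical point and $\Ind^*$ for the sum of its index and nullity. Geodesic segments are always taken with fixed endpoints.

Let $\alpha_k\searrow1$, and let $u_k$ be $\alpha_k$-harmonic with $E_{\alpha_k}(u_k)\le\Lambda$. A subsequence converges to a bubble tree, which consists of a harmonic map $v_0:\Sigma\to N$ and harmonic spheres $v_1,\dots,v_J$. A sphere at which the tree branches may be constant. Each sphere $v_j$ is attached to the tree by a neck $P_k^j$, a long cylinder with conformal coordinates $(t,\theta)$; see Lemma \ref{tree}. The energy loss and the total length of the necks are
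$$\DD_k=E(u_k)-\sum_{j=0}^JE(v_j),\qquad \LL_k=\frac1{2\pi}\sum_{j=1}^J\int_{P_k^j}|\partial_tu_k|\,dtd\theta .$$
There are two basic questions about this convergence. The first is whether the energy identity $\DD_k\to0$ holds. The second is whether the limiting necks have finite length, that is, whether $\LL_k$ is bounded.

Both answers are positive for minimizers in a fixed homotopy class \cite{CT}, and for spheres and homogeneous targets \cite{LZ,BR}. The energy identity also holds for suitable min-max sequences \cite{La}. For general sequences, Li and Wang \cite{LW1} showed that the necks converge to geodesics and answered both questions in terms of the blowup radii. In \cite{LW2} they constructed a sequence which loses energy; its target has infinite fundamental group.

The index was brought into the problem by Li, Liu and Wang \cite{LLW}. They proved that if $\Ric_N>0$ and $\Ind(u_k)$ is bounded, then the necks have finite length, so that the energy identity holds. They proved the same for harmonic maps from degenerating surfaces, and Gao and Zhu \cite{GZ} extended the result to $\alpha$-$H$-surfaces. Upper bounds for the index of bubbling harmonic maps were found in \cite{Yin,DGR,HL}. For $\alpha$-harmonic maps such bounds were obtained when the target is a sphere \cite{DRS1} or a homogeneous space \cite{Sch}, where there are no necks. Recently Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS2} computed the contribution of necks of finite length for harmonic maps from degenerating surfaces.

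In this paper we make no assumption on the index, and we determine how it grows. We write $a_k\asymp b_k$ if $C^{-1}b_k\le a_k\le Cb_k$ for large $k$, and we put
$$M(u)=\max\{1,\|\nabla u\|_{L^\infty(\Sigma)}\}.$$
Our hypothesis on the target is the following consequence of $\Ric_N>0$, whose role was pointed out in \cite{LLW}:
\begin{equation}\tag{C}\label{C}
\text{every complete geodesic of $N$ has a pair of conjugate points.}
\end{equation}

\begin{thm}\label{main1}
Suppose that $N$ satisfies \eqref{C}, and let $\Lambda>0$. There are $\alpha_0>1$ and $C$ such that every $\alpha$-harmonic map $u:\Sigma\to N$ with $1<\alpha\le\alpha_0$ and $E_\alpha(u)\le\Lambda$ satisfies
\begin{equation}\label{twosided}
\begin{split}
C^{-1}\big(1+\sqrt{\alpha-1}\log M(u)\big)&\le1+\Ind(u)\\
&\le 1+\Ind^*(u)\le C\big(1+\sqrt{\alpha-1}\log M(u)\big).
\end{split}
\end{equation}
For a sequence $u_k$ converging to a bubble tree as above, the following hold.
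\begin{enumerate}
\item $1+\Ind(u_k)\asymp1+\LL_k$. Thus the limiting necks have finite length if and only if $\Ind(u_k)$ is bounded.
\item There are constants $c,C>0$ such that
$$c\sqrt{\alpha_k-1}\,\Ind(u_k)-o(1)\le\DD_k\le C\sqrt{\alpha_k-1}\,\Ind(u_k)+o(1).$$
Thus the energy identity holds if and only if
$$\sqrt{\alpha_k-1}\,\Ind(u_k)\to0.$$
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{LLW} is the ``if'' part of (1). Assertion (2) remains true with $E_{\alpha_k}(u_k)$ in place of $E(u_k)$ in the definition of $\DD_k$.

We deduce Theorem \ref{main1} from a description of the index which is valid for every target. Let $SN$ be the unit tangent bundle and $\Phi_L$ the geodesic flow. For $\xi\in SN$, let $i_L(\xi)$ be the index of the geodesic of length $L$ with initial vector $\xi$. The \emph{mean index} of a $\Phi$-invariant probability measure $\mu$ on $SN$ is
$$\mathcal I(\mu)=\lim_{L\to\infty}\frac1L\int_{SN}i_L\,d\mu .$$
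This average number of conjugate points per unit length goes back to Bott \cite{Bo} for closed geodesics; for invariant measures see \cite{CGIP}. The necks define probability measures $\mu_k$ on $SN$ by
$$\int_{SN}\phi\,d\mu_k=\frac1{2\pi\LL_k}\sum_{j=1}^J\int_{P_k^j}\phi\Big(u_k,\frac{\partial_tu_k}{|\partial_tu_k|}\Big)|\partial_tu_k|\,dtd\theta .$$

\begin{thm}\label{main2}
Let $N$ be any closed manifold, and let $u_k$ be a sequence of $\alpha_k$-harmonic maps of bounded $\alpha_k$-energy converging to a bubble tree.
\begin{enumerate}
\item Suppose that $\LL_k$ is bounded. Along a subsequence the necks converge to geodesic segments $\gamma_1,\dots,\gamma_J$, and for large $k$
\begin{align*}
\Ind(u_k)&\ge\sum_{j=0}^J\Ind(v_j)+\sum_{j=1}^J\Ind(\gamma_j),\\
\Ind^*(u_k)&\le\sum_{j=0}^J\Ind^*(v_j)+\sum_{j=1}^J\Ind^*(\gamma_j).
\end{align*}
Here a constant $v_j$ has $\Ind^*=n$, and a constant $\gamma_j$ has $\Ind^*=0$.
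\item Suppose that $\LL_k\to\infty$, and pass to a subsequence such that $\mu_k\rightharpoonup\mu$. Then $\mu$ is invariant under the geodesic flow, and
$$\lim_{k\to\infty}\frac{\Ind(u_k)}{\LL_k}=\lim_{k\to\infty}\frac{\Ind^*(u_k)}{\LL_k}=\mathcal I(\mu).$$
\end{enumerate}
\end{thm}

Part (1) is the counterpart for $\alpha$-harmonic maps of the theorem in \cite{DRS2}. We do not know of an earlier form of part (2) in either setting.

Next, let $h_k$ be hyperbolic metrics, or flat metrics of area one, on $\Sigma$, and suppose that they diverge in the moduli space. Along a subsequence $(\Sigma,h_k)$ has finitely many degenerating collars, conformal to $[0,S_k^i]\times S^1$ with $S_k^i\to\infty$. A torus, cut along a shortest closed geodesic, counts as one collar. If $u_k$ is harmonic, then on the $i$-th collar
$$\beta_k^i=\int_{\{t\}\times S^1}(|\partial_tu_k|^2-|\partial_\theta u_k|^2)\,d\theta$$
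does not depend on $t$. The quantities $\DD_k$, $\LL_k$ and $\mu_k$ are defined as before.

\begin{thm}\label{main3}
Let $u_k:(\Sigma,h_k)\to N$ be harmonic maps of bounded energy converging to a bubble tree. Then Theorem \ref{main2}(2) holds for $u_k$. If $N$ satisfies \eqref{C}, then
$$1+\Ind(u_k)\asymp1+\LL_k\asymp1+\sum_i|\beta_k^i|^{1/2}S_k^i ,$$
and the energy identity holds provided that $\Ind(u_k)^2=o(\min_iS_k^i)$. When there is only one collar, this condition is also necessary.
\end{thm}

Our last theorem shows that Theorem \ref{main1} is sharp.

\begin{thm}\label{main4}
There are metrics $h_1$ on $S^2\times S^2$, of positive Ricci curvature and arbitrarily $C^\infty$-close to the standard one, and metrics $h_2$ on $S^4$, with the following property. For each $(\Sigma,g)$ there is $\delta>0$ such that, given $\alpha_k\searrow1$ and integers $1\le m_k\le\delta(\alpha_k-1)^{-1/2}$, there are for large $k$ $\alpha_k$-harmonic maps $u_k$ from $\Sigma$ into either target with $E_{\alpha_k}(u_k)\le9\pi$ and
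$$1+\LL_k\asymp m_k,\qquad \DD_k\to0\iff m_k\sqrt{\alpha_k-1}\to0$$
along any subsequence converging to a bubble tree. Moreover:
\begin{enumerate}
\item for the target $(S^2\times S^2,h_1)$ we have $1+\Ind(u_k)\asymp m_k$;
\item for the target $(S^4,h_2)$ we have $\Ind(u_k)=0$.
\end{enumerate}
\end{thm}

\begin{rem}
By (1), the energy identity can fail when $\Ric_N>0$, and it can hold for sequences of unbounded index with necks of infinite length. By (2), stable $\alpha$-harmonic maps into a simply connected manifold can lose energy. A version of the theorem of \cite{LLW} for targets with finite fundamental group is stated in \cite[Theorem 4.1.4]{GZ}. Example (2) shows that for $\alpha$-harmonic maps such a statement needs some hypothesis beyond bounds on the energy and the index.
\end{rem}

\section{The Proofs of Theorems \ref{main1} and \ref{main2}}

We cut each neck into pieces which are close to geodesics of a fixed length, and count the negative directions on each piece with Dirichlet and with Neumann boundary conditions. Throughout,
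$$\e=\e_k=\sqrt{\alpha_k-1},\qquad q=|\nabla u_k|_g^2,\qquad F=(1+q)^{\e^2},\qquad M_k=M(u_k),$$
and we often drop the index $k$. Positive constants $c,C$ may depend on the sequence, but not on $k$, which is always taken large.

\subsection{The index of an $\alpha$-harmonic map}

Let $A$ be the second fundamental form of $N$, let $R$ be its curvature tensor, and let $\Pi(y)$ be the orthogonal projection onto $T_yN$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Div(F\nabla u)=FA(u)(\nabla u,\nabla u).
\end{equation}
For a section $V$ of $u^{-1}TN$, the second variation of $E_\alpha$ is $\alpha Q_k(V;\Sigma)$ (see \cite{MM}), where
$$Q_k(V;\Omega)=\int_\Omega F\Big(|\nabla V|^2-R(V,du,du,V)+\frac{2\e^2\langle du,\nabla V\rangle^2}{1+q}\Big)dV_g .$$
The last term in the bracket lies between $0$ and $2\e^2|\nabla V|^2$. Let $\partial V=\nabla V+A(du,V)$ be the derivative of $V$ as a map into $\R^K$. We shall see that $1\le F\le C$, and hence
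\begin{equation}\label{coercive}
Q_k(V;\Omega)\ge\int_\Omega\big(|\partial V|^2-C|\nabla u|^2|V|^2\big).
\end{equation}
The right side is conformally invariant.

Let $\nu^-(\Omega)$ be the largest dimension of a space of $H^1_0(\Omega)$ sections on which $Q_k$ is negative definite. Let $\nu^+(\Omega)$ be the largest dimension of a space of $H^1(\Omega)$ sections on which $Q_k\le0$. If $\Sigma$ is cut along smooth curves into finitely many domains $\Omega_i$, the inclusions $\bigoplus H^1_0(\Omega_i)\subset H^1(\Sigma)\subset\bigoplus H^1(\Omega_i)$ give the classical inequalities
\begin{equation}\label{bracket}
\sum_i\nu^-(\Omega_i)\le\Ind(u_k)\le\Ind^*(u_k)\le\sum_i\nu^+(\Omega_i).
\end{equation}

For a geodesic $\gamma:[0,1]\to N$ we put
$$I_\gamma(Y)=\int_0^1\big(|\nabla_sY|^2-R(Y,\dot\gamma,\dot\gamma,Y)\big)ds.$$
Let $i_L^*(\xi)$ be the index plus nullity of the geodesic which defines $i_L(\xi)$. The eigenvalues of the Jacobi operator depend continuously on $\xi$, so $i_L$ is lower semicontinuous and $i_L^*$ is upper semicontinuous. We also have
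$$i_L\le i_L^*\le i_L+n,\qquad i_L\le C(1+L),\qquad i_{L+L'}\ge i_L+i_{L'}\circ\Phi_L.$$
Thus $L\mapsto\int i_L\,d\mu$ is superadditive for invariant $\mu$, and $\mathcal I(\mu)$ is well defined.

\begin{lem}\label{conj}
If $N$ satisfies \eqref{C}, there is $L_0$ such that $\mathcal I(\mu)\ge1/L_0$ for every invariant probability measure $\mu$.
\end{lem}

\begin{proof}
By superadditivity it suffices to find $L_0$ with $i_{L_0}\ge1$ on $SN$. If there were none, there would be geodesics of index zero with lengths tending to infinity. Their tangent vectors at the midpoints subconverge. By lower semicontinuity, the complete geodesic through the limit has index zero on every compact interval, which contradicts \eqref{C}.
\end{proof}

\subsection{The bubble tree}

We use the standard decomposition into bubbles and necks; see \cite{SU,DT,Pa} and the appendix of \cite{LW1}. Near each blowup point we fix an isothermal coordinate $z$, so that $g=e^{2\varphi}|dz|^2$.

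\begin{lem}\label{tree}
After passing to a subsequence, there is a rooted tree with vertices $0,1,\dots,J$ and root $0$ with the following properties. Write $j'$ for the parent of $j\ge1$. There are points $y_k^j$ $(j\ge1)$ and scales $r_k^j$, with $r_k^0=1$ and $r_k^j/r_k^{j'}\to0$, such that:
\begin{enumerate}
\item $u_k\to v_0$ in $C^1_{loc}(\Sigma\setminus\mathcal S_0)$, and $u_k(y_k^j+r_k^jz)\to v_j$ in $C^1_{loc}(\mathbb C\setminus\mathcal S_j)$ for $j\ge1$. The set $\mathcal S_j$ consists of the limit positions, in these coordinates, of the points $y_k^i$ with $i'=j$, and these positions are distinct. The $v_j$ extend to harmonic maps on $\Sigma$ or $S^2$.
\item If $j\ge1$ and $v_j$ is constant, then $j$ has at least two children.
\item For every $j\ge1$,
$$\lim_{\rho\to\infty}\limsup_{k\to\infty}\ \sup_{\rho r_k^j\le|z-y_k^j|\le r_k^{j'}/\rho}|z-y_k^j|\,|\nabla u_k(z)|=0 .$$
\end{enumerate}
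\end{lem}

We recall that the tree is obtained by taking a maximal family of inequivalent rescalings with nonconstant limits, and adding a vertex at each scale where two of them separate. The family is finite by the energy gap. By the small energy estimate of \cite{SU}, a failure of (1) or (3) would produce a further member of it.

If $J=0$, then $M_k$ and $\Ind^*(u_k)$ are bounded, $\LL_k=0$ and $\DD_k\to0$. In the neck estimates we therefore assume $J\ge1$. Fix a large $\rho$. The annulus in (3) is the \emph{neck}
$$P_k^j=[0,T_k^j]\times S^1,\qquad z=y_k^j+\rho r_k^je^{t+i\theta},\qquad T_k^j=\log\frac{r_k^{j'}}{\rho^2r_k^j}.$$
The components $\Omega_k^0,\dots,\Omega_k^J$ of the complement of the necks are the \emph{thick parts}. In the metric $(r_k^j)^{-2}g$, the domains $\Omega_k^j$ converge smoothly and $|\nabla u_k|$ is bounded on them. We put $T_k=\sum_jT_k^j$, and on the $j$-th neck we put
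$$d(t)=\min\{t,T_k^j-t\}.$$
On a neck, derivatives and integrals refer to $dt^2+d\theta^2$. By (3), for $\rho$ large,
\begin{equation}\label{small}
|\nabla u_k|\le1\ \text{ on }P_k^j,\qquad \sup_\theta|\nabla u_k(t_k,\theta)|\to0\ \text{ if }d(t_k)\to\infty .
\end{equation}

\begin{lem}\label{size}
We have $T_k\asymp\log M_k$ and
$$\e^2\log M_k\asymp E_{\alpha_k}(u_k)-E(u_k).$$
In particular $1\le F\le C$.
\end{lem}

\begin{proof}
Let $r_k=\min_jr_k^j$. Then $T_k\asymp\log(1/r_k)$ and $M_k\le C/r_k$. The minimum is attained at a vertex without children, so $|\nabla u_k|_g\ge c/r_k$ on a disk of radius $cr_k$. Hence $M_k\asymp1/r_k$, and
$$E_{\alpha_k}(u_k)-E(u_k)\ge\frac{\e^2}2\int_\Sigma q\log(1+q)\,dV_g\ge c\e^2\log M_k .$$
So $\e^2\log M_k$ and $F$ are bounded. The reverse inequality follows from $E_{\alpha_k}(u_k)\le\alpha_k(1+M_k^2)^{\e^2}E(u_k)$.
\end{proof}

\subsection{The asymptotic behavior of the necks}

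The results of this subsection are close to those of \cite{LW1} and \cite{CLW}, and the decay estimate is of the type introduced in \cite{QT}. We need them uniformly along whole necks and for any number of bubbles, so we give the proofs.

\begin{lem}\label{poho}
On every circle $\{t\}\times S^1$ of a neck,
\begin{equation}\label{P}
\int|u_t|^2d\theta\le C\int|u_\theta|^2d\theta+C\e^2,\qquad \int|\nabla u|^2d\theta\ge c\e^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $W=(1+q)^\alpha-1$ and $G=\alpha Fq-W$. As a function of $q$, $G$ satisfies $G(0)=0$ and $G'=\alpha\e^2q(1+q)^{\alpha-2}$. Hence
\begin{equation}\label{G}
\e^2(q-\log(1+q))\le G\le\alpha\e^2Fq .
\end{equation}
The stress tensor $2\alpha F\,du\otimes du-Wg$ is divergence free and has trace $2G$. We pair it with the radial conformal field $X$ centered at $y_k^j$, which equals $\partial_t$ on the neck, and integrate over the disk $B$ bounded by the circle. Writing $g=\lambda^2(dt^2+d\theta^2)$, we get
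$$\int\big(\alpha F(|u_t|^2-|u_\theta|^2)+\lambda^2G\big)d\theta=\int_BG\,\Div_gX\,dV_g .$$
Here $\Div_gX=2+2X(\varphi)\in[1,3]$, since $\rho$ is large. By \eqref{G} the right side is at most $C\e^2$. It is at least $c\e^2$, because $B$ contains the thick part of a nonconstant bubble $v_i$, where $q\ge c(r_k^i)^{-2}$ on a set of area $c(r_k^i)^2$. Finally $0\le\lambda^2G\le C\e^2|\nabla u|^2$ and $1\le F\le C$. This gives \eqref{P}.
\end{proof}

Put $D_k=2\log(1/\e)$, and note that $\e D_k\to0$. We call $\{d\ge D_k\}$ the \emph{core} of the neck. It may be empty.

\begin{lem}\label{grad}
On each neck,
\begin{equation}\label{decay}
|\nabla u|\le C(\e+e^{-d/2}).
\end{equation}
Uniformly on the core,
\begin{equation}\label{core}
c\e\le|u_t|\le C\e,\qquad u_\theta=o(\e),\qquad u_t(t,\theta)-u_t(t,0)=o(\e).
\end{equation}
\end{lem}

\begin{proof}
Since $F=(1+\lambda^{-2}|\nabla u|^2)^{\e^2}$ and $|\nabla\log\lambda|\le C$, equation \eqref{EL} gives
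\begin{equation}\label{almost}
|\Delta u|\le C|\nabla u|^2+C\e^2(|\nabla u|+|\nabla^2u|).
\end{equation}
Suppose that $d(t_k)\to\infty$ and that $|\nabla u_k(t_k+t,\theta)|\le Cb_ke^{|t|/2}$ on the neck, for some $b_k>0$. Set
$$w_k(t,\theta)=b_k^{-1}\big(u_k(t_k+t,\theta)-u_k(t_k,0)\big).$$
By \eqref{small}, \eqref{almost} and the interior $L^p$ estimate, which absorbs the small term containing $\nabla^2u$, the $w_k$ are bounded in $W^{2,4}_{loc}(\R\times S^1)$ and $\Delta w_k\to0$ in $L^4_{loc}$. So a subsequence converges in $C^1_{loc}$ to a harmonic function whose gradient is $O(e^{|t|/2})$. Expanding in Fourier series, we see that the limit is $t\zeta$ for some $\zeta\in\R^K$.

Let $\omega=\e+e^{-d/2}$, so that $\omega(t_k+t)\le e^{|t|/2}\omega(t_k)$. Suppose that the maximum of $|\nabla u_k|/\omega$, attained at $(t_k,\theta_k)$, tends to infinity along a subsequence. Then $d(t_k)\to\infty$, because $|\nabla u_k|\le1$. The argument above applies with $b_k=|\nabla u_k(t_k,\theta_k)|$ and gives $|\zeta|=1$. But $\e/b_k\to0$, so the first inequality in \eqref{P} gives $\zeta=0$. This contradiction proves \eqref{decay}.

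Now let $t_k$ be any sequence in the core. Then $\omega(t_k)\le2\e$, so we may take $b_k=\e$. The second inequality in \eqref{P} gives $|\zeta|\ge c$. As $t_k$ was arbitrary, \eqref{core} follows.
\end{proof}

\begin{cor}\label{length}
We have $1+\LL_k\asymp1+\e T_k\asymp1+\e\log M_k$, and
$$c\e^2\log M_k-o(1)\le\DD_k\le C\e^2\log M_k+o(1).$$
The last inequalities also hold for $E_{\alpha_k}(u_k)-\sum_jE(v_j)$.
\end{cor}

\begin{proof}
The first assertion follows from Lemmas \ref{size} and \ref{grad}. For fixed $D$, by \eqref{P} and \eqref{decay}, the energy in the regions $\{d\ge D\}$ lies between $c\e^2T_k-o(1)$ and $C\e^2T_k+Ce^{-D}$. The energy in the rest of $\Sigma$ tends to $\sum_jE(v_j)$ as $k\to\infty$ and then $D\to\infty$. Now use Lemma \ref{size}.
\end{proof}

By a \emph{segment} we mean a sequence of cylinders $Z_k=[t_k,t_k+l_k]\times S^1$, contained in the core of a neck, such that $\e l_k$ has a finite positive limit. For a segment we put
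$$U_k(s,\theta)=u_k(t_k+sl_k,\theta)\quad(0\le s\le1),\qquad \kappa_k=F(t_k,0).$$

\begin{lem}\label{geod}
On a segment, $F/\kappa_k\to1$ uniformly. After passing to a subsequence, there is a nonconstant geodesic $\gamma:[0,1]\to N$ such that, uniformly,
$$U_k\to\gamma,\qquad\partial_sU_k\to\dot\gamma,\qquad l_k\partial_\theta U_k\to0 .$$
\end{lem}

\begin{proof}
By \eqref{core}, the values of $1+\lambda^{-2}|\nabla u|^2$ at two points of $Z_k$ differ by a factor at most $Ce^{2l_k}$. Hence $|\log(F/\kappa_k)|\le\e^2(2l_k+C)\to0$.

Let $u_k^*(s)$ and $p_k(s)$ be the averages over $\theta$ of $U_k$ and of $(F/\kappa_k)\partial_sU_k$. By \eqref{core}, $c\le|p_k|\le C$ and $l_k\partial_\theta U_k\to0$, and also
$$U_k=u_k^*+o(1),\qquad \partial_sU_k=p_k+o(1),\qquad \dot u_k^*=p_k+o(1).$$
Extend $A$ smoothly to $\R^K$. Averaging \eqref{EL} over $\theta$ gives
$$\dot p_k=A(u_k^*)(p_k,p_k)+o(1).$$
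By the Arzel\`a--Ascoli theorem, $(u_k^*,p_k)$ subconverges to $(\gamma,\dot\gamma)$, where $\gamma$ lies in $N$ and $\ddot\gamma=A(\gamma)(\dot\gamma,\dot\gamma)$.
\end{proof}

\subsection{The index of the necks}

We begin with a rough bound which holds everywhere.

\begin{lem}\label{crude}
We have $\nu^+(\Omega_k^j)\le C$, and $\nu^+(I\times S^1)\le C(1+\e|I|)$ for every interval $I\subset[0,T_k^j]$. Consequently
$$\Ind^*(u_k)\le C(1+\e T_k).$$
\end{lem}

\begin{proof}
For fixed $D$, consider a thick part or a subcylinder of $\{d\le D\}$. By \eqref{coercive}, $\nu^+$ is at most $K$ times the number of Neumann eigenvalues of the Laplacian which are below a fixed constant. This number is bounded.

Now let $I'$ be an interval and $t_0\in I'$. Suppose that $V:I'\times S^1\to\R^K$ has mean zero on $\{t_0\}\times S^1$, and let $V^*(t)$ be its mean on $\{t\}\times S^1$. We have
\begin{equation}\label{mean}
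\begin{gathered}
\int_{S^1}|V-V^*|^2d\theta\le\int_{S^1}|\partial_\theta V|^2d\theta,\\
2\pi|V^*(t)-V^*(t_0)|^2\le|t-t_0|\int_{I'\times S^1}|\partial_tV|^2 .
\end{gathered}
\end{equation}
So for every weight $\varpi(t)\ge0$,
$$\int_{I'\times S^1}\varpi|V|^2\le\Big(\sup_{I'}\varpi+\int_{I'}\varpi|t-t_0|\,dt\Big)\int_{I'\times S^1}|\partial V|^2 .$$
Take $\varpi=C(\e^2+e^{-d})$, which dominates the potential in \eqref{coercive} by \eqref{decay}. Suppose that $I'$ lies in one half of the neck and in $\{d\ge D\}$, and that $\e|I'|\le a$. Let $t_0$ be the endpoint of $I'$ at which $d$ is smaller. The bracket is then at most $C(\e^2+a^2+e^{-D})$, which is less than $1$ once $a$ is fixed small and $D$ is fixed large. Thus $Q_k$ is positive definite on a subspace of codimension at most $K$, and $\nu^+(I'\times S^1)\le K$.

The set $I\cap\{d\ge D\}$ is a union of at most $2+\e|I|/a$ such intervals, and $\nu^+$ is subadditive. The last assertion follows from \eqref{bracket}.
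\end{proof}

On a segment the count is accurate up to a constant which does not depend on the length. We regard $\widetilde Q_k=(l_k/\kappa_k)Q_k(\,\cdot\,;Z_k)$ as a form on sections of $U_k^{-1}TN$ over $[0,1]\times S^1$.

\begin{lem}\label{segment}
Let $Z_k$ be a segment converging to $\gamma$ as in Lemma \ref{geod}.
\begin{enumerate}
\item If $Y_k$ is bounded in $L^2([0,1]\times S^1)$ and $\widetilde Q_k(Y_k)\le C$, then a subsequence converges weakly in $H^1$ and strongly in $L^2$ to a vector field $Y(s)$ along $\gamma$, and $2\pi I_\gamma(Y)\le\liminf\widetilde Q_k(Y_k)$.
\item For large $k$,
$$\Ind(\gamma)\le\nu^-(Z_k)\le\nu^+(Z_k)\le\Ind(\gamma)+3n.$$
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{geod},
\begin{multline}\label{scaled}
\widetilde Q_k(Y)=(1+o(1))\int\big(|\nabla_sY|^2+l_k^2|\nabla_\theta Y|^2\big)dsd\theta\\
-\int R(Y,\partial_sU_k,\partial_sU_k,Y)\,dsd\theta+o(1)\|Y\|_{L^2}^2 ,
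\end{multline}
where the $o(1)$ terms are uniform in $Y$. In (1) it follows that $\partial_sY_k$ and $l_k\partial_\theta Y_k$ are bounded in $L^2$. Since $l_k\to\infty$, a subsequence converges as stated to a field $Y$ which does not depend on $\theta$ and is tangent to $N$ along $\gamma$. Moreover $\nabla_sY_k=\Pi(U_k)\partial_sY_k\rightharpoonup\nabla_sY$. Now (1) follows from \eqref{scaled} and weak lower semicontinuity.

For the lower bound in (2) we use the test fields of \cite{LLW}. If $Y$ is a smooth field along $\gamma$ which vanishes at the endpoints, then $\widetilde Q_k(\Pi(U_k)Y)\to2\pi I_\gamma(Y)$ by \eqref{scaled} and Lemma \ref{geod}. The convergence is uniform on the unit sphere of any finite dimensional space of such fields. Hence $\nu^-(Z_k)\ge\Ind(\gamma)$.

Suppose finally that $\nu^+(Z_k)\ge m$ along a subsequence. Apply (1) to an $L^2$-orthonormal basis of an $m$-dimensional space on which $\widetilde Q_k\le0$, and to the linear combinations of its elements. We obtain an $m$-dimensional space of fields along $\gamma$ on which $I_\gamma\le0$. Those which vanish at both endpoints form a subspace of codimension at most $2n$. So $m-2n\le\Ind^*(\gamma)\le\Ind(\gamma)+n$.
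\end{proof}

\subsection{Necks of infinite length}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Parametrize the curve $t\mapsto u_k(t,0)$ on the $j$-th core by arc length $\sigma\in[0,L_k^j]$, and let $\xi_k^j(\sigma)\in SN$ be its unit tangent. By \eqref{decay}, the complement of the cores contributes $O(1)$ to $\LL_k$. By \eqref{core} we then have $\sum_jL_k^j=(1+o(1))\LL_k$, and
$$\mu_k':=\frac1{\LL_k}\sum_j(\xi_k^j)_*d\sigma\rightharpoonup\mu .$$

Fix $L>0$. For $0\le\sigma\le L_k^j-L$, let $Z_k^j(\sigma)$ be the subcylinder of the core corresponding to $[\sigma,\sigma+L]$. Its length is comparable to $L/\e$. So any sequence of these cylinders has a subsequence which is a segment and converges to a geodesic of length $L$. This has two consequences.

First, the distance between $\xi_k^j(\sigma+L)$ and $\Phi_L\xi_k^j(\sigma)$ tends to zero uniformly in $\sigma$. Hence, for continuous $\phi$,
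$$\int(\phi\circ\Phi_L-\phi)\,d\mu_k'=o(1)+O(L/\LL_k),$$
and $\mu$ is invariant.

Second, for large $k$ and all $j$ and $\sigma$,
\begin{equation}\label{local}
i_L(\xi_k^j(\sigma))-n\le\nu^-(Z_k^j(\sigma))\le\nu^+(Z_k^j(\sigma))\le i_L(\xi_k^j(\sigma))+3n .
\end{equation}
Indeed, a sequence violating \eqref{local} would subconverge to a geodesic with initial vector $\xi=\lim\xi_k^j(\sigma_k)$ and index $i_L(\xi)$. By semicontinuity, $i_L(\xi)\le i_L(\xi_k^j(\sigma_k))\le i_L(\xi)+n$ for large $k$. This contradicts Lemma \ref{segment}(2).

For $a\in[0,L)$, consider the cylinders $Z_k^j(\sigma)$ with $\sigma\in a+L\Z$. There are at most $2\LL_k/L$ of them. Their complement consists of the thick parts and at most $2J$ cylinders of length at most $C(1+L)/\e$. Let $X_k$ be either $\Ind(u_k)$ or $\Ind^*(u_k)$. By \eqref{bracket}, \eqref{local} and Lemma \ref{crude},
$$\Big|X_k-\sum_j\ \sum_{\sigma\in(a+L\Z)\cap[0,L_k^j-L]}i_L(\xi_k^j(\sigma))\Big|\le\frac{6n\LL_k}L+C(1+L).$$
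Averaging over $a$ and dividing by $\LL_k$, we get
$$\Big|\frac{X_k}{\LL_k}-\frac1L\int i_L\,d\mu_k'\Big|\le\frac{6n}L+\frac{C(1+L)}{\LL_k}.$$
Since $i_L$ is lower semicontinuous and $i_L^*\le i_L+n$ is upper semicontinuous,
$$\int i_L\,d\mu\le\liminf_{k\to\infty}\int i_L\,d\mu_k'\le\limsup_{k\to\infty}\int i_L\,d\mu_k'\le\int i_L\,d\mu+n .$$
So every limit point of $X_k/\LL_k$ lies within $7n/L$ of $L^{-1}\int i_L\,d\mu$. Letting $L\to\infty$ completes the proof.
\end{proof}

\subsection{Necks of finite length}

For the upper bound we measure variations in a weighted norm adapted to the necks. This idea comes from \cite{Yin,DGR,HL,DRS2}.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
By Corollary \ref{length}, $\e T_k$ is bounded and $F\to1$ uniformly. We may assume that $\e T_k^j\to a_j$ for each $j$. If $a_j>0$, the whole core is a segment, of length $l_k=T_k^j-2D_k$, and we may assume that it converges to a geodesic $\gamma_j$. If $a_j=0$, the neck shrinks to a point $\gamma_j$. In both cases \eqref{decay} shows that $\gamma_j$ joins $v_j$ to $v_{j'}$.

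Points have zero capacity. So a maximal negative space for $v_j$ can be chosen among the smooth sections supported away from $\mathcal S_j$ and, if $j\ge1$, from $\infty$. Projecting these sections by $\Pi(u_k)$ gives a negative space for $Q_k$ of the same dimension. For large $k$, the supports for different $j$ are disjoint from one another and from the cores. Together with Lemma \ref{segment}(2), this proves the lower bound.

For the upper bound, let $dV_j$ be the area element of $(r_k^j)^{-2}g$, and put
$$\|V\|_k^2=\sum_{j=0}^J\int_{\Omega_k^j}|V|^2dV_j+\sum_{j=1}^J\int_{P_k^j}(\e^2+e^{-d})|V|^2dtd\theta .$$
Let $\|V_k\|_k=1$ and $Q_k(V_k;\Sigma)\le0$. By \eqref{coercive} and \eqref{decay}, $\int_\Sigma|\partial V_k|^2\le C$. Along a subsequence, $V_k$ converges in the coordinates of the $j$-th vertex to a section $X_j$ of $v_j^{-1}TN$. The convergence is weak in $H^1_{loc}$ and strong in $L^2_{loc}$, away from the punctures. Since $X_j$ has finite Dirichlet integral, it is an $H^1$ section over $\Sigma$ or $S^2$.

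By the trace inequality, the mean $V_k^*$ is bounded at the two ends of each neck. So \eqref{mean} gives
$$|V_k^*(t)|^2\le C(1+d(t)),\qquad \int_{P_k^j}|V_k-V_k^*|^2\le C.$$
It follows that, for all $D,D'\ge0$,
\begin{equation}\label{tails}
\int_{\{d\ge D\}}e^{-d}|V_k|^2\le C(1+D)e^{-D},\qquad \e^2\int_{\{d\le D'\}}|V_k|^2\le C\e^2(1+D')^2 .
\end{equation}
The last bound tends to zero for $D'=D_k$, and also for $D'=T_k^j$ if $a_j=0$.

If $a_j>0$, put $Y_k(s,\theta)=l_k^{-1/2}V_k(D_k+sl_k,\theta)$. Then
$$\e^2\int_{\rm core}|V_k|^2=(\e l_k)^2\|Y_k\|_{L^2}^2,\qquad Q_k(V_k;{\rm core})=\kappa_k\widetilde Q_k(Y_k).$$
So Lemma \ref{segment}(1) gives a limit $Y_j$ along $\gamma_j$. The means of $Y_k$ at $s=0$ and $s=1$ are $O(\sqrt{D_k/l_k})=o(1)$, so $Y_j$ vanishes at the endpoints.

Split $\Sigma$ into three regions: the thick parts together with the sets $\{d\le D\}$; the cores with $a_j>0$; and the rest. By \eqref{tails}, the third region contributes at most $C(1+D)e^{-D}+o(1)$ to $\|V_k\|_k^2$. By \eqref{coercive} and \eqref{decay}, $Q_k(V_k)$ is bounded below there by $-C(1+D)e^{-D}-o(1)$. On the first two regions we use lower semicontinuity. Letting $k\to\infty$ and then $D\to\infty$, we find
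\begin{equation}\label{limitform}
\sum_{j=0}^J\delta^2E(v_j)(X_j,X_j)+2\pi\sum_{a_j>0}I_{\gamma_j}(Y_j)\le0 .
\end{equation}
The fields $X_j$ and $Y_j$ do not all vanish. Otherwise the strong $L^2$ convergence and \eqref{tails} would give $\|V_k\|_k\to0$.

Now suppose that $\Ind^*(u_k)\ge m$ along a subsequence. Choose a $\|\cdot\|_k$-orthonormal basis of an $m$-dimensional space on which $Q_k\le0$. Apply the above to its elements and to their unit linear combinations. The limits depend linearly and injectively on the coefficients, so the form in \eqref{limitform} is nonpositive on an $m$-dimensional space. This form is a direct sum, and hence $m\le\sum_j\Ind^*(v_j)+\sum_j\Ind^*(\gamma_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Consider a sequence converging to a bubble tree. Lemma \ref{crude} and Corollary \ref{length} give $1+\Ind^*(u_k)\le C(1+\LL_k)$. We claim that $1+\LL_k\le C(1+\Ind(u_k))$. If not, there is a subsequence along which $\LL_k\to\infty$ and $\Ind(u_k)/\LL_k\to0$. This contradicts Theorem \ref{main2}(2) and Lemma \ref{conj}. Therefore
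\begin{equation}\label{all}
1+\Ind(u_k)\asymp1+\Ind^*(u_k)\asymp1+\LL_k\asymp1+\e\log M_k .
\end{equation}
This proves (1). Multiplying \eqref{all} by $\e$ and using Corollary \ref{length} proves (2).

If \eqref{twosided} failed for all $\alpha_0$ and $C$, there would be a sequence with $\alpha_k\to1$ along which one of the two ratios in \eqref{twosided} tends to infinity. A subsequence converges to a bubble tree, and this contradicts \eqref{all}.
\end{proof}

\section{The Proof of Theorem \ref{main3}}

We use the analogue of Lemma \ref{tree} for degenerating surfaces \cite{Pa,Zhu,CLW}. Along a subsequence, $\Sigma$ is divided into a fixed number of thick parts, on which the conformal structures and the maps converge, and necks $P_k^j=[0,T_k^j]\times S^1$, on which \eqref{small} holds. Each neck either surrounds a disk in $\Sigma$ or is a subcylinder of a collar. The necks of the second kind fill the $i$-th collar up to a bounded total length. If $\Sigma$ is a torus and no bubble forms, we declare one subcylinder of unit length to be thick.

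On $P_k^j$ we define
$$\e_k^j=\Big|\int_{\{t\}\times S^1}(|\partial_tu_k|^2-|\partial_\theta u_k|^2)\,d\theta\Big|^{1/2}.$$
The Hopf differential is holomorphic. So $\e_k^j$ does not depend on $t$, it vanishes if the neck surrounds a disk, and it equals $|\beta_k^i|^{1/2}$ if the neck is a subcylinder of the $i$-th collar. By \eqref{small}, $\e_k^j\to0$. The inequalities \eqref{P} hold on $P_k^j$ with $\e=\e_k^j$, directly from the definition.

The proofs of Lemmas \ref{grad}, \ref{geod}, \ref{crude} and \ref{segment} and of Theorem \ref{main2}(2) treat one neck at a time. They use only \eqref{small}, \eqref{P}, the equation and the second variation formula. They therefore apply here, with $F\equiv1$, without the term $\langle du,\nabla V\rangle^2$, and with $\e=\e_k^j$ on the $j$-th neck. The core is empty if $\e_k^j=0$. This proves the first assertion of the theorem.

The proof of Corollary \ref{length} now gives
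$$1+\LL_k\asymp1+\sum_i|\beta_k^i|^{1/2}S_k^i$$
and
$$c\sum_i|\beta_k^i|S_k^i-o(1)\le\DD_k\le C\sum_i|\beta_k^i|S_k^i+o(1);$$
sharper formulas for these two quantities can be found in \cite{Zhu,CLW}. Under \eqref{C}, we obtain $1+\Ind(u_k)\asymp1+\LL_k$ exactly as in the proof of Theorem \ref{main1}. Hence
$$|\beta_k^i|S_k^i\le C\,\frac{(1+\Ind(u_k))^2}{S_k^i},$$
which gives the sufficient condition for the energy identity. If there is only one collar, then also
$$\frac{(1+\Ind(u_k))^2}{S_k^1}\le C\Big(\frac1{S_k^1}+|\beta_k^1|S_k^1\Big),$$
which gives the necessity. \qed

\section{The Proof of Theorem \ref{main4}}

As in \cite{DK,LW1,LW2}, the maps consist of two spheres joined by a long geodesic. In those papers the length of the geodesic is forced by the homotopy class. Here the spheres are held in place by an energy barrier, which can be arbitrarily low. This is what allows a target close to $S^2\times S^2$.

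Fix a small $b>0$, and let $N_0=(\R/2\pi\Z)\times S^2$ with the metric
$$h_0=d\tau^2+\big(1+b(1-\cos\tau)\big)g_{S^2}.$$
We work with maps $u=(\tau,w)\in W^{1,2\alpha}(\Sigma,\R\times S^2)$ into the universal cover such that $\deg w=2$. Let $\vol$ be the area form of the unit sphere. Since $|w^*\vol|\le\frac12|\nabla w|^2$,
\begin{equation}\label{excess}
E(u)\ge8\pi+\frac12\int_\Sigma|\nabla\tau|^2+\frac b2\int_\Sigma(1-\cos\tau)|\nabla w|^2 .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,\pi/2]$ and $\chi=0$ on $[3\pi/2,\infty)$. For an integer $m\ge1$, put
$$\mathcal A_-(u)=\int_\Sigma\chi(\tau)\,w^*\vol,\qquad\mathcal A_+(u)=\int_\Sigma\chi(2\pi m-\tau)\,w^*\vol .$$

\begin{lem}\label{quant}
There is $\eta\in(0,\pi]$, depending only on $b$, such that $E(u)\le8\pi+\eta$ implies $\operatorname{dist}(\mathcal A_\pm(u),4\pi\Z)\le\pi$.
\end{lem}

\begin{proof}
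The substitution $\tau\mapsto2\pi m-\tau$ is an isometry, so it suffices to treat $\mathcal A_-$. By approximation we may assume that $u$ is smooth and $E(u)\le8\pi+2\eta$. Let $B=\{\pi/2\le\tau\le3\pi/2\}$. By \eqref{excess},
$$\int_B(|\nabla\tau|^2+|\nabla w|^2)\le C\eta.$$
By the coarea formula, there is a regular value $s\in(\pi/2,3\pi/2)$ of $\tau$ such that $\int_{\{\tau=s\}}|\nabla w|\le C\eta$. If $\eta$ is small, the closed curves $w|_{\{\tau=s\}}$ bound geodesic cones in $S^2$ of total area at most $C\eta^2$. Attaching these cones to $w|_{\{\tau\le s\}}$ gives a map from a closed oriented surface to $S^2$. So $\int_{\{\tau\le s\}}w^*\vol$ lies within $C\eta^2$ of $4\pi\Z$. This integral differs from $\mathcal A_-(u)$ by at most $\frac12\int_B|\nabla w|^2\le C\eta$.
\end{proof}

\begin{lem}\label{exist}
There are $\delta>0$ and $C_1$ with the following property. If $\e=\sqrt{\alpha-1}$ and $m\e\le\delta$, then $E_\alpha$ has a smooth local minimizer $u=(\tau,w)$ with $\deg w=2$,
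$$E_\alpha(u)\le8\pi+C_1m\e\le9\pi,\qquad\max\tau-\min\tau\ge2\pi m-3\pi .$$
\end{lem}

\begin{proof}
We minimize $E_\alpha$ in the set
$$\mathcal C=\{u:\deg w=2,\ \mathcal A_-(u)\ge2\pi,\ \mathcal A_+(u)\ge2\pi\}.$$

We first construct a comparison map. Put $T=m/\e$. Cutting off the inverse stereographic projection gives a map $\psi:\mathbb C\to S^2$ of degree one, equal to a point $p$ for $|z|\ge e^T$, with $|\nabla\psi|\le C$ and $E(\psi)\le4\pi+Ce^{-2T}$. Fix two disjoint isothermal unit disks in $\Sigma$. Let $w=\psi(e^{2T}z)$ in each of them, and $w=p$ elsewhere. Let
$$\tau=2\pi m\min\{1,T^{-1}\log(1/|z|)\}$$
in the second disk, and $\tau=0$ elsewhere. Then $\cos\tau=1$ wherever $\nabla w\neq0$, and $\mathcal A_\pm=4\pi$. Moreover $|\nabla u|\le Ce^{2T}$, and
$$E(u)\le8\pi+Ce^{-2T}+4\pi^3m^2/T\le8\pi+Cm\e .$$
For $m\e\le1$ we deduce
$$\inf_{\mathcal C}E_\alpha\le\alpha(1+Ce^{4T})^{\e^2}(8\pi+Cm\e)\le8\pi+C_1m\e .$$
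We choose $\delta\le1$ so small that $C_1\delta\le\eta$.

Every map in $\mathcal C$ has $\min\tau<3\pi/2$ and $\max\tau>2\pi m-3\pi/2$. By Morrey's inequality, a minimizing sequence is therefore bounded in $W^{1,2\alpha}$, and a subsequence converges weakly and uniformly. The forms $w^*\vol$ are bounded in $L^\alpha$ and converge weakly, by the weak continuity of Jacobians. Hence the limit $u$ lies in $\mathcal C$, and it is a minimizer by lower semicontinuity.

Since $E(u)\le E_\alpha(u)\le8\pi+\eta$, Lemma \ref{quant} gives $\mathcal A_\pm(u)\ge3\pi$. So $u$ is an interior point of $\mathcal C$, and thus a local minimizer of $E_\alpha$ in $W^{1,2\alpha}$. It is smooth if $\delta$ is small \cite{SU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $u_k=(\tau_k,w_k)$ be given by Lemma \ref{exist} for $\alpha_k$ and $m_k$. We regard it as a stable $\alpha_k$-harmonic map into $N_0$. We claim that
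\begin{equation}\label{rate}
1+\e_k\log M_k\asymp m_k .
\end{equation}
It suffices to check this along subsequences which converge to a bubble tree. By \eqref{decay}, any two points of $\Sigma$ are joined by a path whose image has length at most $C(1+\e_kT_k)$. Hence
$$2\pi m_k-3\pi\le\max\tau_k-\min\tau_k\le C(1+\e_k\log M_k).$$
In the other direction there is nothing to prove if $J=0$. If $J\ge1$, then Lemma \ref{size} and \eqref{excess} give
$$c\e_k^2\log M_k\le E_{\alpha_k}(u_k)-E(u_k)\le C_1m_k\e_k .$$
This proves \eqref{rate}.

If $N_0$ is a totally geodesic submanifold of $N$, then $u_k$ is $\alpha_k$-harmonic as a map into $N$, with the same $M_k$ and the same $\alpha_k$-energy. The assertions on $\LL_k$ and $\DD_k$ then follow from \eqref{rate} and Corollary \ref{length}. It remains to choose $N$.

(1) Let $x_1,x_2,x_3$ be the coordinates of $\R^3$ on the first factor of $S^2\times S^2$, and put
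$$h_1=g_{S^2}+\big(1+b(1-x_1)\big)g_{S^2}.$$
As $b\to0$, this metric tends smoothly to the standard one, so $\Ric>0$ for small $b$. The fixed set of the isometry $x_3\mapsto-x_3$ is totally geodesic and isometric to $N_0$. By \eqref{twosided} and \eqref{rate}, $1+\Ind(u_k)\asymp m_k$.

(2) Embed $N_0$ in $S^4$ as the boundary of a tubular neighborhood of a circle. Let $h_2$ be any metric which equals $h_0+dy^2$ on a neighborhood $N_0\times(-a,a)$ of $N_0$. Then $N_0$ is totally geodesic. For $V$ tangent to $N_0$ and a function $f$ on $\Sigma$,
$$Q_k(V+f\partial_y;\Sigma)=Q_k(V;\Sigma)+\int_\Sigma F|\nabla f|^2dV_g\ge0 .$$
Hence $\Ind(u_k)=0$.
\end{proof}

\begin{thebibliography}{DRS2}

\bibitem[BR]{BR} C. Bayer and A. M. Roberts, Energy identity and no neck property for $\varepsilon$-harmonic and $\alpha$-harmonic maps into homogeneous target manifolds, Calc. Var. Partial Differential Equations 65 (2026), Paper No. 57.

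\bibitem[Bo]{Bo} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory, Comm. Pure Appl. Math. 9 (1956), 171--206.

\bibitem[CT]{CT} J. Chen and G. Tian, Compactification of moduli space of harmonic mappings, Comment. Math. Helv. 74 (1999), 201--237.

\bibitem[CLW]{CLW} L. Chen, Y. Li and Y. Wang, The refined analysis on the convergence behavior of harmonic map sequence from cylinders, J. Geom. Anal. 22 (2012), 942--963.

\bibitem[CGIP]{CGIP} G. Contreras, J.-M. Gambaudo, R. Iturriaga and G. P. Paternain, The asymptotic Maslov index and its applications, Ergodic Theory Dynam. Systems 23 (2003), 1415--1443.

\bibitem[DGR]{DGR} F. Da Lio, M. Gianocca and T. Rivi\`ere, Morse index stability for critical points to conformally invariant Lagrangians, arXiv:2212.03124.

\bibitem[DRS1]{DRS1} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, Morse index stability for sequences of Sacks--Uhlenbeck maps into a sphere, arXiv:2502.09600.

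\bibitem[DRS2]{DRS2} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, Improved Morse index stability for sequences of harmonic maps from degenerating Riemann surfaces, arXiv:2604.17495.

\bibitem[DT]{DT} W. Ding and G. Tian, Energy identity for a class of approximate harmonic maps from surfaces, Comm. Anal. Geom. 3 (1995), 543--554.

\bibitem[DK]{DK} F. Duzaar and E. Kuwert, Minimization of conformally invariant energies in homotopy classes, Calc. Var. Partial Differential Equations 6 (1998), 285--313.

\bibitem[GZ]{GZ} R. Gao and M. Zhu, Min-max theory and existence of $H$-spheres with arbitrary codimensions, arXiv:2407.11945.

\bibitem[HL]{HL} J. Hirsch and T. Lamm, Index estimates for sequences of harmonic maps, arXiv:2212.13808.

\bibitem[La]{La} T. Lamm, Energy identity for approximations of harmonic maps from surfaces, Trans. Amer. Math. Soc. 362 (2010), 4077--4097.

\bibitem[LZ]{LZ} J. Li and X. Zhu, Energy identity and necklessness for a sequence of Sacks--Uhlenbeck maps to a sphere, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 103--118.

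\bibitem[LLW]{LLW} Y. Li, L. Liu and Y. Wang, Blowup behavior of harmonic maps with finite index, arXiv:1512.05970.

\bibitem[LW1]{LW1} Y. Li and Y. Wang, A weak energy identity and the length of necks for a sequence of Sacks--Uhlenbeck $\alpha$-harmonic maps, Adv. Math. 225 (2010), 1134--1184.

\bibitem[LW2]{LW2} Y. Li and Y. Wang, A counterexample to the energy identity for sequences of $\alpha$-harmonic maps, Pacific J. Math. 274 (2015), 107--123.

\bibitem[MM]{MM} M. J. Micallef and J. D. Moore, Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes, Ann. of Math. 127 (1988), 199--227.

\bibitem[Pa]{Pa} T. H. Parker, Bubble tree convergence for harmonic maps, J. Differential Geom. 44 (1996), 595--633.

\bibitem[QT]{QT} J. Qing and G. Tian, Bubbling of the heat flows for harmonic maps from surfaces, Comm. Pure Appl. Math. 50 (1997), 295--310.

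\bibitem[SU]{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of 2-spheres, Ann. of Math. 113 (1981), 1--24.

\bibitem[Sch]{Sch} D. Schlagenhauf, Stability of the Morse index for the $p$-harmonic approximation of harmonic maps into homogeneous spaces, arXiv:2506.10761.

\bibitem[Yin]{Yin} H. Yin, Higher order neck analysis of harmonic maps and its applications, arXiv:1904.07354.

\bibitem[Zhu]{Zhu} M. Zhu, Harmonic maps from degenerating Riemann surfaces, Math. Z. 264 (2010), 63--85.

\end{thebibliography}

\end{document}
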